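\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lb}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ab}{\bar\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Toeplitz singular values]{The smallest singular values of Toeplitz matrices with singular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of decay of the smallest singular values of Toeplitz matrices whose symbols have finitely many algebraic singularities and an arbitrary winding number. This settles the singularity-filling conjecture of Jones, Thorngren, and Verresen, and gives the growth of the inverse for Fisher--Hartwig and for piecewise smooth symbols.
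\end{abstract}

\maketitle

\section{Introduction}
Given an integrable function $f$ on the unit circle $\T$, write $f_k$ or $(f)_k$ for its Fourier coefficients, and set
\[
T_n(f)=(f_{j-k})_{j,k=0}^{n-1},\qquad D_n(f)=\det T_n(f).
\]
Let $s_1\le s_2\le\dots\le s_n$ be the singular values of $T_n(f)$, so that $\|T_n(f)^{-1}\|=1/s_1$. Our subject is the behavior of $s_k$ for fixed $k$ as $n\to\infty$. We write $x\lesssim y$ if $x\le cy$ for large $n$ with $c$ independent of $n$, and $x\asymp y$ if $x\lesssim y\lesssim x$.

Small singular values have two sources. The first is a zero of the symbol. If $f\ge0$, a zero of order $2\al$ produces eigenvalues of order $n^{-2\al}$ (see \cite{BG,RaSe} and the references there). The second is the winding of the symbol. Suppose that $f$ is piecewise continuous, and that the curve $f^\#$, obtained from the range of $f$ by filling in the jumps with segments, avoids the origin and winds $\omega$ times around it. By the splitting theorem of Roch and Silbermann \cite{RS} (see also \cite{B}), exactly $|\omega|$ singular values tend to zero. The theorem gives no rate. For banded matrices the decay is exponential, whereas B\"ottcher, Embree, and Trefethen \cite{BET} found, for symbols with a jump, that $1/s_1$ grows only algebraically.

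Jones, Thorngren, and Verresen \cite{JTV} proposed a rule for the individual rates. For them, the $f_k$ are the couplings of a long-range free-fermion chain, and the small singular values are the energies of its edge modes. Replacing $f(z)$ by $f(1/z)$ transposes $T_n(f)$, so we may take the winding number to be $-\ka<0$. Let $\sum|f_k|<\infty$, let $f$ have no zeros, and suppose that
\begin{equation}\label{JTV}
(1/f)_k\sim\sum_{j=1}^m z_j^{-k}k^{-\Omega_j}(d_j+\cdots),\qquad k\to+\infty,
\end{equation}
with distinct $z_j\in\T$, $\Omega_j>1$, and $d_j\ne0$. The dots stand for negative powers of $k$, and the expansion is understood to be complete: for each $K$, finitely many terms leave an error $O(k^{-K})$. Arrange the numbers $\Omega_j+2l$, $l=0,1,\dots$, in a sequence $E_1\le E_2\le\cdots$. The \emph{singularity-filling conjecture} \cite[Conjecture 1]{JTV} states that
\begin{equation}\label{conj}
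s_{\ka+1-r}\asymp n^{-E_r},\qquad r=1,\dots,\ka.
\end{equation}
In \cite{JTV} this is supported by numerics, and is derived for $\ka\le3$ and $\min\Omega_j>5$ under an additional assumption on the spectrum. The possibility that it fails for large $\ka$ is left open there. The argument rests on asymptotics of determinants with nonzero winding number \cite{HF,W,BW}, and a determinant sees only the product of the singular values.

We shall work with a class of symbols which also allows zeros, poles, and jumps. Let $z_1,\dots,z_m\in\T$ be distinct, and let
\[
\al_j>-\tfrac12,\qquad |\Re\bt_j|<\tfrac12,\qquad \ga_j=\al_j+\bt_j,\qquad \de_j=\al_j-\bt_j .
\]
Throughout the paper the $\al_j$ are real, and $\ab=\max(0,\al_1,\dots,\al_m)$. For an integer $\ka\ge0$, consider
\begin{equation}\label{f}
\begin{gathered}
f=z^{-\ka}F,\qquad F=F_+F_-,\\
F_+=e^{V_+}\prod_{j}(1-z/z_j)^{\ga_j},\qquad F_-=e^{V_-}\prod_{j}(1-z_j/z)^{\de_j},
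\end{gathered}
\end{equation}
where $V_+(z)$ and $V_-(1/z)$ are analytic in the unit disc and continuous on its closure. Denote by $c_j^+$ and $c_j^-$ the limits at $z_j$ of $F_+(1-z/z_j)^{-\ga_j}$ and $F_-(1-z_j/z)^{-\de_j}$. Put $[\mu]_l=(\mu-1)\cdots(\mu-l)$, $[\mu]_0=1$, and let $\cS(\mu,a)$ be the set of smooth functions on $[1,\infty)$ such that
\[
A^{(l)}(t)=(a[\mu]_l+o(1))\,t^{\mu-1-l},\qquad t\to\infty,\quad l=0,1,\dots
\]
We call $f$ \emph{admissible} if the Taylor coefficients of $1/F_+$ have the form
\begin{equation}\label{adm}
(1/F_+)_k=\sum_{j=1}^m z_j^{-k}A_j(k)+O(k^{-\infty}),\qquad A_j\in\cS(\mu_j,a_j),
\end{equation}
and each $z_j$ is of one of the following two types. To each point we attach a sequence of \emph{levels} $E_j(l)$, $l=0,1,\dots$

\smallskip
\noindent\emph{Weak points.} Here $\al_j=\bt_j=0$, $\mu_j=1-\Omega_j$ with $\Omega_j>1$, and $a_j\neq0$. The levels are $E_j(l)=\Omega_j+2l$.

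\smallskip
\noindent\emph{Strong points.} Here $\mu_j=\ga_j$ and $a_jc_j^+=1/\Gamma(\ga_j)$. The levels are $E_j(l)=1-2\Re\bt_j+2l$. If $\ga_j$ is an integer (necessarily $\ga_j\ge0$), we require $A_j$ to be a polynomial of degree $\ga_j-1$, with $A_j=0$ for $\ga_j=0$. In that case only the levels with $l<\ga_j$ are retained, and we set $E_j(l)=\infty$ for $l\ge\ga_j$.

\smallskip
No smoothness is required of $V_-$. List the levels of all the points, with multiplicity, as $0<E_1\le E_2\le\cdots$, and assume that at least $\ka$ of them are finite. Set
\begin{equation}\label{nu}
\nu_k=\max(E_{\ka+1-k},2\ab)\quad(k\le\ka),\qquad \nu_k=2\ab\quad(k>\ka).
\end{equation}
Let $\ell_k(n)=\ln n$ if $k\le\ka$ and $E_{\ka+1-k}=2\ab$, and let $\ell_k(n)=1$ otherwise. Thus $\ell_k\equiv1$ whenever $\ab=0$. Finally, put $\rho=0$ if $\ka=0$ or $E_\ka<E_{\ka+1}$. If $E_\ka=E_{\ka+1}$, let $\rho$ be the number of $r\le\ka$ with $E_r=E_\ka$.

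\begin{theorem}\label{thm1}
Let $f$ be as above, and fix $k\ge1$.

\noindent(i) We have $s_k\lesssim n^{-\nu_k}$. If $k>\rho$, then also
\begin{equation}\label{low}
s_k\gtrsim n^{-\nu_k}/\ell_k(n).
\end{equation}

\noindent(ii) Let $\rho\ge1$, and let $J$ be the set of $j$ for which $E_\ka$ is a level of $z_j$. There are constants $b_j\ne0$ such that
\begin{equation}\label{Q}
Q(n)=\det\Big(\sum_{j\in J}b_j\,n^{2i\Im\bt_j}z_j^{r+r'-n}\Big)_{r,r'=0}^{\rho-1}
\end{equation}
has the following properties. For each $c>0$, the bound \eqref{low} holds also for $k\le\rho$ on the set $\{n:|Q(n)|\ge c\}$. If $c$ is small, this set is infinite and has bounded gaps. Along any sequence on which $Q(n)\to0$, we have $s_1=o(n^{-E_\ka})$.
\end{theorem}

The first consequence is an answer to the question of \cite{JTV} for all winding numbers.

\begin{corollary}\label{cor}
Let $f$ have absolutely summable Fourier coefficients, no zeros, and winding number $-\ka<0$, and let \eqref{JTV} hold. If $E_\ka<E_{\ka+1}$, then \eqref{conj} is true. If $E_\ka=E_{\ka+1}$, then \eqref{conj} is true for those $r$ with $E_r<E_\ka$, and it is true for all $r$ along a set of $n$ with bounded gaps.
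\end{corollary}

\begin{remark}
The restriction on $n$ in the second case cannot be dropped, even for real couplings. Let $0<\phi<\pi$, $\Omega>1$, let $\ep>0$ be small, and take
\[
f=\frac1{zg},\qquad g=1+\ep\sum_{k\ge1}\frac{\cos k\phi}{k^\Omega}z^k .
\]
Here $\ka=1$ and $E_1=E_2=\Omega$. The proof below gives $Q(n)=\ep\cos n\phi$, so that $\liminf n^\Omega s_1=0$ when $\phi/\pi$ is irrational. For $\phi=\pi/2$ the symbol is odd, and $T_n(f)$ is singular for every odd $n$.
\end{remark}

Next we consider Fisher--Hartwig symbols
\begin{equation}\label{FH}
f=e^{V}\prod_{j=1}^m(1-z/z_j)^{\al_j+\bt_j}(1-z_j/z)^{\al_j-\bt_j},\qquad V\in C^\infty(\T),
\end{equation}
where $\al_j>-1/2$ and the complex numbers $\bt_j$ may now be large. By a theorem of Ehrhardt \cite{E} (see also \cite[Theorem 1.1]{DIK}), the conditions
\begin{equation}\label{FHc}
\max_{j,k}|\Re\bt_j-\Re\bt_k|<1,\qquad \al_j\pm\bt_j\ne-1,-2,\dots
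\end{equation}
imply that, for some $c\ne0$,
\begin{equation}\label{Eh}
D_n(f)=(c+o(1))\,e^{nV_0}n^{\sum_j(\al_j^2-\bt_j^2)}.
\end{equation}
For $m=1$, $V=0$ this follows from the exact formula of B\"ottcher and Silbermann \cite{BS}. Under the same conditions we obtain the singular values.

\begin{theorem}\label{thm2}
Let $f$ satisfy \eqref{FH} and \eqref{FHc}. Let $\nu_1\ge\nu_2\ge\cdots$ consist of those of the numbers
\begin{equation}\label{FHlev}
2|\Re\bt_j|-1-2l,\qquad 1\le j\le m,\quad l=0,1,\dots,
\end{equation}
which exceed $2\ab$, followed by $2\ab$ repeated indefinitely. Then $s_k=n^{-\nu_k+o(1)}$ for each $k$. If no $\Re\bt_j$ lies in $\frac12+\Z$ and none of the numbers \eqref{FHlev} equals $2\ab$, then $s_k\asymp n^{-\nu_k}$. In particular, in that case
\[
\|T_n(f)^{-1}\|\asymp n^{\nu_1},\qquad \nu_1=\max_j\max(0,\,2\al_j,\,2|\Re\bt_j|-1).
\]
\end{theorem}

Our last result concerns the situation of \cite{BET}. Let $f$ be piecewise $C^\infty$, and let $z_1,\dots,z_m$, $m\ge1$, be the points where $f$ or one of its derivatives jumps. Let $\mathcal U$ be a component of $\mathbb C\setminus f^\#$ around which $f^\#$ winds $\omega\ne0$ times, and put $\ka=|\omega|$. For $\lb\in\mathcal U$ and a jump $z_j$ of $f$, set
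\[
\theta_j(\lb)=\arg\frac{f(z_j+0)-\lb}{f(z_j-0)-\lb}\in(-\pi,\pi),\qquad
E_j(l)=1+2l-\frac{\theta_j(\lb)}{\pi}\operatorname{sgn}\omega.
\]
If $f$ is continuous at $z_j$ and the first derivative to jump has order $r_j$, set $E_j(l)=r_j+1+2l$. List these levels as $E_1(\lb)\le E_2(\lb)\le\cdots$.

\begin{theorem}\label{thm3}
(i) For $\lb\in\mathcal U$, one of the symbols $f(z^{\pm1})-\lb$ is admissible with these levels and with $\ab=0$. In particular, if $E_\ka(\lb)<E_{\ka+1}(\lb)$, then
\[
\|(T_n(f)-\lb I)^{-1}\|\asymp n^{E_\ka(\lb)}.
\]

\noindent(ii) Suppose that $E_\ka(\lb)<E_{\ka+1}(\lb)$ almost everywhere in $\mathcal U$. Then the eigenvalue counting measure of $T_n(f)$, divided by $\ln n$, converges vaguely on $\mathcal U$ to
\[
-\frac1{2\pi}\Delta(E_1+\dots+E_\ka).
\]
\end{theorem}

\begin{remark}
Suppose that $\ka=1$ and that the only singularities are two jumps, with different ordered pairs of one-sided values. Then the limit in (ii) lives on the curve $\theta_1=\theta_2$, from which the two jumps are seen under the same angle. Its density with respect to arc length is $|\nabla(\theta_1-\theta_2)|/(2\pi^2)$.
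\end{remark}

The proofs start from the classical reduction of $T_n(z^{-\ka}F)$ to a $\ka\times\ka$ matrix associated with $T_{n+\ka}(F)$; cf.\ \cite{HF,W,BW}. In the monomial basis, the errors in the entries of this matrix can be much larger than its small singular values. We therefore use a basis adapted to the levels, and write each entry as a Fourier coefficient minus a pairing of two Galerkin errors. The $(r,r')$ entry is then obtained with an error $o(n^{-(E_r+E_{r'})/2})$, which is accurate enough for every $\ka$.

\section{Some weighted estimates}
In Sections 2--4 the symbol \eqref{f} is admissible. Integrals over $\T$ are taken with respect to $d\theta/2\pi$, and $\|\cdot\|_2$ is the unweighted $L^2$ norm. Set
\[
\|u\|^2=\int|u|^2|F|,\qquad B(u,v)=\int Fuv\,z^{1-N}.
\]
The form $B$ is bilinear and symmetric, and $|B(u,v)|\le\|u\|\|v\|$. Let $\cP_N$ be the space of polynomials of degree less than $N$. Then
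\begin{equation}\label{rem}
\|u\|_2\lesssim N^{\ab}\|u\|,\qquad u\in\cP_{2N}.
\end{equation}
Indeed, $|u|^2\le2N\|u\|_2^2$, so for small $\ep$ the points within $\ep/N$ of the $z_j$ carry at most half of $\|u\|_2^2$. Elsewhere $|F|\gtrsim N^{-2\ab}$.

Let $W=\prod_j(1-z/z_j)^{\al_j}$, so that $|F|$ is comparable with $|W|^2$. The space $W^{-1}H^2$ is closed in $L^2(|F|)$ and contains the polynomials. Each Taylor coefficient is a continuous functional on it.

When all $\al_j=0$, the next lemma is the classical stability of the finite section method (see \cite{BSbook}).

\begin{lemma}\label{stab}
For large $N$ and all $u\in\cP_N$,
\[
\|u\|\lesssim\sup\{|B(u,v)|:v\in\cP_N,\ \|v\|=1\}.
\]
\end{lemma}

\begin{proof}
The map $v\mapsto z^{N-1}\bar v$ is an isometry of $\cP_N$, so we may replace $B(u,v)$ by $\int Fu\bar v$. Suppose that, along a subsequence, there are $u_N\in\cP_N$ of norm $1$ for which the supremum tends to zero.

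Any weak limit point $u\in W^{-1}H^2$ of $u_N$ satisfies $(Fu)_k=0$ for $k\ge0$. Since $\Re\bt_j>-1/2$, we have $F_+/W\in H^2$, and hence $F_+u\in H^1$. On the other hand, $F_+u=Fu/F_-$ and $F_-(1/z)$ is outer. By Smirnov's theorem, $(F_+u)_k=0$ for $k\ge0$. Thus $u=0$. Since $\Re\bt_j<1/2$, the same argument applies to $z^{N-1}u_N(1/z)$ and $F(1/z)$. It follows that every coefficient of $u_N$ at a fixed distance from either end tends to zero. Consequently, for any trigonometric polynomial $\chi$, there are $v_N\in\cP_N$ with $\|\chi u_N-v_N\|\to0$, and so
\[
\int F\bar\chi|u_N|^2=\int Fu_N\bar v_N+o(1)\to0.
\]
As the $\al_j$ are real, $\arg F$ is continuous apart from jumps of size $2\pi|\Re\bt_j|<\pi$. Hence there is a continuous $\chi$ with $\Re(F\bar\chi)\ge c|F|$, $c>0$, and by uniform approximation we may take $\chi$ to be a trigonometric polynomial. This contradicts $\|u_N\|=1$.
\end{proof}

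By the lemma, for each $h\in L^2(|F|)$ there is a unique $\Pi_Nh\in\cP_N$ such that $B(h-\Pi_Nh,v)=0$ for all $v\in\cP_N$, and
\begin{equation}\label{proj}
\|\Pi_Nh\|\lesssim\|h\|.
\end{equation}

We shall apply $\Pi_N$ to the functions $\ph_p=p/F_+$, where $p\neq0$ is a fixed polynomial. They belong to $L^2(|F|)$ because $\Re\bt_j<1/2$. Let $l_j(p)$ be the order of vanishing of $p$ at $z_j$, let $p^{[j]}$ be the value at $z_j$ of $p(z)(1-z/z_j)^{-l_j(p)}$, and set
\[
E(p)=\min_jE_j(l_j(p)).
\]
Multiplication by $1-z/z_j$ replaces $A_j(t)$ in \eqref{adm} by $A_j(t)-A_j(t-1)$. Therefore, with $l=l_j(p)$,
\begin{equation}\label{coef}
(\ph_p)_k=\sum_jz_j^{-k}A_{j,p}(k)+O(k^{-\infty}),\qquad
A_{j,p}\in\cS\big(\mu_j-l,\ a_jp^{[j]}[\mu_j]_l\big),
\end{equation}
and $A_{j,p}=0$ if $E_j(l)=\infty$.

Fix a smooth function $\eta$ with $\eta(t)=0$ for $t\le1/4$ and $\eta(t)=1$ for $t\ge1/2$. Split $\ph_p$ into a polynomial and a tail,
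\[
\ph_p=\ph_p^N+\tau_p,\qquad \ph_p^N=\sum_k(1-\eta(k/N))(\ph_p)_kz^k.
\]
Put $\psi(t)=\eta(t)-\eta(t/2)$, so that $\eta(t)=\sum_{r\ge0}\psi(2^{-r}t)$, and define
\[
\Theta_{j,l}(\xi)=[\mu_j]_l\sum_{r\ge0}\int_0^\infty\psi(2^{-r}t)\,t^{\mu_j-l-1}e^{it\xi}dt,\qquad \xi\in\R\setminus\{0\}.
\]

\begin{lemma}\label{tail}
We have $\tau_p=\sum_j\tau_{p,j}+O(N^{-\infty})$ uniformly on $\T\setminus\{z_1,\dots,z_m\}$, where the terms have the following properties. Let $l=l_j(p)$. If $E_j(l)=\infty$, then $\tau_{p,j}=0$. In all cases,
\begin{equation}\label{tlim}
N^{l-\mu_j}\tau_{p,j}(z_je^{i\xi/N})\to a_jp^{[j]}\Theta_{j,l}(\xi),\qquad\xi\ne0.
\end{equation}
For every $\sigma>\max(\Re\mu_j,0)$, the left side of \eqref{tlim} is $O(|\xi|^{-\sigma})$ uniformly in $N$ and $0<|\xi|\le\pi N$.
\end{lemma}

\begin{proof}
Suppose that $g$ is supported in $(0,M]$ and $g^{(r)}=O(M^{x-1-r})$ for all $r\ge 0$. Multiplying by $(1-\zeta)^r$ and summing by parts, we find that for every $\sigma\ge0$,
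\begin{equation}\label{parts}
\Big|\sum_kg(k)\zeta^k\Big|\lesssim M^x(1+M|1-\zeta|)^{-\sigma},\qquad|\zeta|\le1.
\end{equation}
Define $\tau_{p,j}=\sum_k\eta(k/N)A_{j,p}(k)(z/z_j)^k$ for $|z|<1$, and insert the dyadic decomposition of $\eta$. The $r$th piece obeys \eqref{parts} with $M=2^rN$ and $x=\Re\mu_j-l$. Hence the sum of the pieces converges locally uniformly on the closed disc minus $z_j$. After the rescaling in \eqref{tlim}, the $r$th piece is $O(2^{r(x-\sigma)}|\xi|^{-\sigma})$, which is summable in $r$. Each rescaled piece is a Riemann sum tending to the corresponding term on the right of \eqref{tlim}. The lemma follows by dominated convergence.
\end{proof}

For both types of points we have
\begin{equation}\label{room}
\max(\Re\mu_j,0)<\min(\al_j+\tfrac12,\ 1+\Re\de_j).
\end{equation}
When integrating, we use Lemma \ref{tail} with $\sigma$ between these two numbers for $|\xi|\le1$, and with $\sigma$ large for $|\xi|>1$. In particular, $\tau_{p,j}=O(N^{-\infty})$ outside any neighborhood of $z_j$, and $\|\tau_{p,j}\|\lesssim N^{\Re\mu_j-l-\al_j-1/2}$. Thus
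\begin{equation}\label{tnorm}
\|\tau_{p,j}\|=\begin{cases}O(N^{-E_j(l)/2}),& z_j\text{ strong},\\ o(N^{-E_j(l)/2}),& z_j\text{ weak},\end{cases}
\end{equation}
where the second line uses $\Omega_j>1$. Now set
\[
u_p=\Pi_N\ph_p=\ph_p^N+\Pi_N\tau_p,\qquad e_p=\ph_p-u_p=\tau_p-\Pi_N\tau_p .
\]
If $E(p)<\infty$, then by \eqref{proj} and \eqref{tnorm},
\begin{equation}\label{err}
\|e_p\|+\|\Pi_N\tau_p\|\lesssim N^{-E(p)/2}.
\end{equation}

We also need the unweighted norm of $u_p$. The weak points contribute square summable terms to \eqref{coef}. At a strong point,
\[
|A_{j,p}(k)|^2\lesssim k^{2\al_j-E_j(l)-1}\le k^{2\ab-E(p)-1}.
\]
This bounds $\|\ph_p^N\|_2$, while $\|\Pi_N\tau_p\|_2$ is bounded by \eqref{rem} and \eqref{err}. The result is
\begin{equation}\label{ul2}
N^{E(p)}\|u_p\|_2^2\lesssim w_N(E(p)),\qquad
w_N(E)=\begin{cases}N^{\max(E,2\ab)},&E\ne2\ab,\\ N^{2\ab}\ln N,&E=2\ab.\end{cases}
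\end{equation}

\section{Asymptotics of the reduced matrix}
Let $N=n+\ka$. Denote by $B_N$ and $B_n$ the matrices of the form $B$ on $\cP_N$ and on its subspace $\cP_n$ in the monomial bases. Up to a reversal of the order of the rows, these are $T_N(F)$ and $T_n(f)$. By Lemma \ref{stab} and \eqref{rem},
\begin{equation}\label{BN}
\|B_N^{-1}\|\lesssim N^{2\ab}.
\end{equation}
By the same lemma and the continuity of the Taylor coefficients, the upper left $\ka\times\ka$ corner of $B_N^{-1}$ is bounded.

Set $G(p,q)=B(u_p,u_q)$. Fix polynomials $p_1,\dots,p_\ka$ with $\deg p_r=r-1$. Let $G=(G(p_r,p_{r'}))$, and let $U$ be the $N\times\ka$ matrix whose columns are the coefficient vectors of the $u_{p_r}$.

\begin{lemma}\label{alg}
There is a constant $c>0$ such that, for large $n$,
\begin{equation}\label{det}
|\det G|=c\,|D_n(f)/D_N(F)|.
\end{equation}
If $G$ is invertible, then
\begin{equation}\label{inv}
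B_n^{-1}\oplus0=B_N^{-1}-UG^{-1}U^T.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\cP_N$ we have $B(u_p,v)=B(\ph_p,v)=(F_-pv)_{N-1}$. If $\deg p<\ka$, this vanishes for $v\in\cP_n$, and does not vanish for $v=z^{N-1-\deg p}$. Thus $u_p\ne0$, and $u_p$ is $B$-orthogonal to $\cP_n$.

Let $Y$ consist of the last $\ka$ rows of $U$, taken from the bottom up. The same formula gives $G=Y_0Y$, where $Y_0=((F_-p_r)_k)$, $0\le k<\ka$, is triangular, invertible, and independent of $N$. If $G$ is singular, then so is $Y$, and some $u_p$ with $\deg p<\ka$ lies in $\cP_n$. Then $B_n$ is singular, and both sides of \eqref{det} vanish. Otherwise $1,z,\dots,z^{n-1},u_{p_1},\dots,u_{p_\ka}$ is a basis of $\cP_N$ in which $B$ has the matrix $B_n\oplus G$. This gives \eqref{inv}, as well as $\det B_n\det G=\det B_N(\det Y)^2$, which is \eqref{det}.
\end{proof}

Put $\langle p\rangle_j=p^{[j]}$ if $E_j(l_j(p))=E(p)$, and $\langle p\rangle_j=0$ otherwise. Let
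\[
\zeta_j=a_jc_j^-z_j^{1-N}N^{2i\Im\bt_j}.
\]
If $z_j$ has a finite level, then $|\zeta_j|$ is a positive constant.

\begin{lemma}\label{main}
There are constants $L_j(l,l')$, defined when $E_j(l)$ and $E_j(l')$ are finite, such that for all $p,q$ with $E(p),E(q)<\infty$,
\begin{equation}\label{Gas}
N^{(E(p)+E(q))/2}G(p,q)=\sum_j\zeta_j\langle p\rangle_j\langle q\rangle_j\,L_j(l_j(p),l_j(q))+o(1).
\end{equation}
All the leading principal minors of each matrix $L_j$ are nonzero.
\end{lemma}

\begin{proof}
Since $e_p$ and $e_q$ are $B$-orthogonal to $\cP_N$, we have
\[
B(\ph_p,\ph_q)=G(p,q)+B(e_p,e_q),\qquad B(e_p,e_q)=B(\tau_p,e_q).
\]
Moreover, $B(\ph_p,\ph_q)=\int F_-\ph_{pq}z^{1-N}$, and $\ph^N_{pq}$ contributes nothing to this integral. Hence
\begin{equation}\label{key}
G(p,q)=\int F_-\tau_{pq}\,z^{1-N}-B(\tau_p,e_q).
\end{equation}
We decompose $\tau_{pq}$ and $\tau_p$ as in Lemma \ref{tail}, and compute the contribution of one point $z_j$. Write $l=l_j(p)$, $l'=l_j(q)$, and omit the index $j$ from the exponents and from $\Theta_{j,l}$.

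Consider the first term of \eqref{key}. If $E_j(l)$ or $E_j(l')$ is infinite, then $\tau_{pq,j}=0$. Otherwise, by Lemma \ref{tail}, \eqref{room}, and dominated convergence,
\begin{equation}\label{lin}
\int F_-\tau_{pq,j}\,z^{1-N}=N^{-(E_j(l)+E_j(l'))/2}\big(\zeta_jp^{[j]}q^{[j]}I_{l+l'}+o(1)\big),
\end{equation}
where
\[
I_r=\frac1{2\pi}\int_\R\Theta_r(\xi)(i\xi)^\de e^{-i\xi}d\xi.
\]

Suppose that $z_j$ is weak. By \eqref{tnorm} and \eqref{err}, its contribution to the second term of \eqref{key} is negligible. Also $\de=0$, and Fourier inversion at $t=1$ gives $I_r=[\mu]_r=(-1)^r\Gamma(\Omega+r)/\Gamma(\Omega)$. Up to the signs $(-1)^{l+l'}$, the matrix $L_j(l,l')=I_{l+l'}$ is the moment matrix of the measure $t^{\Omega-1}e^{-t}dt/\Gamma(\Omega)$ on $(0,\infty)$. Its leading minors are therefore positive.

Now suppose that $z_j$ is strong. Then the two terms of \eqref{key} are of the same order, and we need the scaling limit of $e_q$. Let $\cH=L^2(\R,|\xi|^{2\al}d\xi)$. Let $\cH_0$ be the closure in $\cH$ of the functions $\check g(\xi)=\int g(t)e^{it\xi}dt$ with $g\in C_c^\infty(0,1)$, and set
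\[
b(X,Y)=\frac1{2\pi}\int_\R(-i\xi)^\ga(i\xi)^\de X(\xi)Y(\xi)e^{-i\xi}d\xi.
\]
The map $X\mapsto e^{i\xi}\bar X$ preserves $\cH_0$, and the function $(-i\xi)^\ga(i\xi)^\de=|\xi|^{2\al}e^{-i\pi\bt\operatorname{sgn}\xi}$ has real part at least $c|\xi|^{2\al}$. By the Lax--Milgram lemma, for each $X\in\cH$ there is a unique $\Pi X\in\cH_0$ with $b(X-\Pi X,\cH_0)=0$.

Fix a closed arc $\{z_je^{i\theta}:|\theta|\le\theta_0\}$ containing none of the other points $z_k$, and define
\[
(R_Nh)(\xi)=N^{-\al-1/2}h(z_je^{i\xi/N})\quad\text{for }|\xi|\le\theta_0N,
\]
and $R_Nh=0$ elsewhere. These maps are uniformly bounded from $L^2(|F|)$ to $\cH$. On the arc, the quotient of $N^{2\al}F(z_je^{i\xi/N})$ by $(-i\xi)^\ga(i\xi)^\de$ is bounded and tends to $c_j^+c_j^-$. Hence
\begin{equation}\label{Blim}
z_j^{N-1}B(h_N,k_N)\to c_j^+c_j^-\,b(X,Y)
\end{equation}
whenever $R_Nh_N\to X$ in norm, $h_N\to0$ uniformly off the arc, $\|k_N\|$ is bounded, and $R_Nk_N\to Y$ weakly.

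We claim that if $y_N\in\cP_N$ and $\|y_N\|$ is bounded, then every weak limit point $Y$ of $R_Ny_N$ lies in $\cH_0$. Multiply $y_N$ by a fixed polynomial which equals $1$ at $z_j$ and vanishes to high order at the other $z_k$. This does not change $Y$, and the product $\tilde y_N$ is bounded in $L^2(|z-z_j|^{2\al})$. The periodic function $Y_N(\xi)=N^{-\al-1/2}\tilde y_N(z_je^{i\xi/N})$ satisfies
\[
\int_{|\xi|\le\pi N}|Y_N|^2(1+|\xi|)^{-1}d\xi=O(1).
\]
For $\al<0$ this is immediate, and for $\al\ge0$ it follows from \eqref{rem} with the weight $|z-z_j|^{2\al}$. By periodicity, $Y_N$ is bounded in $L^2(\R,(1+|\xi|)^{-3}d\xi)$, so $Y_N\to Y$ along the subsequence in the sense of tempered distributions. The frequencies of $Y_N$ lie in $[0,1+O(1/N)]$, and hence the spectrum of $Y$ lies in $[0,1]$. The function $e^{i\ep\xi}Y((1-2\ep)\xi)$ has spectrum in $[\ep,1-\ep]$ and tends to $Y$ in $\cH$ as $\ep\to0$. Multiply it by $\check g(\ep'\xi)$, where $g\in C_c^\infty(-1,1)$, $\int g=1$, and $\ep'<\ep$. The product is the transform of a function in $C_c^\infty(0,1)$, and letting $\ep'\to0$ proves the claim.

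Let $h_N=N^{E(q)/2-i\Im\bt}\tau_q$. By Lemma \ref{tail} and \eqref{room}, $R_Nh_N$ converges in norm to $X=a_j\langle q\rangle_j\Theta_{l'}$. Let $Y\in\cH_0$ be a weak limit point of $R_N\Pi_Nh_N$. For $g\in C_c^\infty(0,1)$, consider
\[
v_N=N^{\al-1/2}\sum_kg(k/N)(z/z_j)^k\in\cP_N.
\]
By \eqref{parts}, $R_Nv_N\to\check g$ in norm and $v_N\to0$ uniformly off the arc. Since $B(v_N,h_N-\Pi_Nh_N)=0$, relation \eqref{Blim} gives $b(\check g,X-Y)=0$. Thus $Y=\Pi X$, and
\[
R_N\big(N^{E(q)/2-i\Im\bt}e_q\big)\to a_j\langle q\rangle_j(\Theta_{l'}-\Pi\Theta_{l'})\quad\text{weakly}.
\]
Now apply \eqref{Blim} to $B(\tau_{p,j},e_q)$, and recall that $a_jc_j^+=1/\Gamma(\ga)$. Together with \eqref{lin}, this proves \eqref{Gas} with
\[
L_j(l,l')=I_{l+l'}-\frac{b(\Theta_l,\Theta_{l'}-\Pi\Theta_{l'})}{\Gamma(\ga)}.
\]

These numbers depend only on $\ga$ and $\de$. To examine the leading minor of order $r$, where $r\le\ga$ if $\ga$ is an integer, we may therefore take $F=(1-z)^\ga(1-1/z)^\de$ and $\ka=r$. This symbol is admissible, since $(1/F_+)_k=\Gamma(k+\ga)/(\Gamma(\ga)k!)$. In the basis $1,1-z,\dots,(1-z)^{r-1}$, formula \eqref{Gas} shows that $N^{r^2-2r\Re\bt}|\det G|$ tends to a positive multiple of the modulus of the minor. On the other hand, $z^{-r}F=\pm(1-z)^{\ga-r}(1-1/z)^{\de+r}$, and both $F$ and $z^{-r}F$ satisfy \eqref{FHc}. By \eqref{det} and the case $m=1$, $V=0$ of \eqref{Eh}, we have $|\det G|\asymp N^{2r\Re\bt-r^2}$. So the minor is nonzero.
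\end{proof}

\section{Proof of Theorem \ref{thm1}}
We first show that
\begin{equation}\label{quasi}
s_k\lesssim n^{-2\ab}.
\end{equation}
Choose $z_*\in\T$ near which $|f|\lesssim|z-z_*|^{2\ab}$. Let $u=\sum_rg(r/n)(z/z_*)^r$, where $g$ runs over the unit sphere of a fixed $k$-dimensional subspace of $C_c^\infty(0,1)$. Then $\|u\|_2\asymp n^{1/2}$. By \eqref{parts}, $fu$ has $L^2$ norm $O(n^{1/2-2\ab})$ on a small arc around $z_*$, and $L^1$ norm $O(n^{-\infty})$ off that arc. So $\|T_n(f)u\|_2\lesssim n^{-2\ab}\|u\|_2$, and \eqref{quasi} follows from the min-max principle. For $\ka=0$, the theorem now follows from \eqref{BN}. Let $\ka\ge1$.

We group $E_1,\dots,E_\ka$ into blocks of equal values. For the block with value $E$, let $J_E$ be the set of $j$ for which $E$ is a level of $z_j$. Every block has size $|J_E|$, except that the last has size $\rho<|J|$ when $\rho\ge1$. As the basis polynomials in this block we take $P_E,zP_E,z^2P_E,\dots$, where
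\[
P_E=\prod_{(j,l):\,E_j(l)<E}(1-z/z_j).
\]
Then $\deg p_r=r-1$ and $E(p_r)=E_r$. Furthermore, $\langle z^tP_E\rangle_j=z_j^t\langle P_E\rangle_j$, which is nonzero exactly for $j\in J_E$.

Let $\Lambda=\operatorname{diag}(N^{-E_r/2})$. By Lemma \ref{main},
\[
G=\Lambda M\Lambda,\qquad M=C^TLC+o(1).
\]
Here $L$ is the direct sum of the matrices $\zeta_jL_j$, restricted to the pairs $(j,l)$ with $E_j(l)\le E_\ka$. When these pairs are grouped by level, $C$ is block diagonal with blocks $(\langle P_E\rangle_jz_j^t)_{j,t}$. The square blocks are invertible by Vandermonde's formula. Consider a leading principal minor of $M$ made up of blocks of full size. Up to $o(1)$, it is a nonzero constant times a product of leading minors of the $\zeta_jL_j$. It is therefore bounded away from zero. Block elimination now gives
\[
M=XKX^T,
\]
where $X$ is block lower triangular with identity diagonal blocks, $K$ is block diagonal, and $X^{\pm1}$ and $K$ are bounded. All the blocks of $K$ have bounded inverses, except possibly the last one, $K_*$, when $\rho\ge1$.

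Each $j\in J$ has exactly one level equal to $E_\ka$. So the Schur complement in $L$ of the levels below $E_\ka$ is diagonal, and its entries are $\zeta_j$ times quotients of consecutive leading minors of $L_j$. Hence, if $\rho\ge1$,
\begin{equation}\label{KQ}
\det K_*=Q(n)+o(1),
\end{equation}
with $Q$ as in \eqref{Q} and all $b_j\neq0$.

Since the entries of $\Lambda$ are nonincreasing, $X_1=\Lambda X\Lambda^{-1}$ and its inverse are bounded, and
\[
G=X_1(\Lambda K\Lambda)X_1^T.
\]
Let $Z$ consist of the first $\ka$ rows of $U$. By \eqref{err}, $Z$ converges to the matrix $((p_r/F_+)_k)_{k,r}$. The latter is invertible, because multiplication by $1/F_+$ is invertible modulo $z^\ka$. If $G$ is invertible, then by \eqref{inv} the upper left corner of $B_n^{-1}$ equals $-ZG^{-1}Z^T+O(1)$. Writing $\sigma_k$ for the $k$th largest singular value, we obtain
\begin{equation}\label{corner}
1/s_k\ge c\,\sigma_k\big((\Lambda K\Lambda)^{-1}\big)-O(1),\qquad k\le\ka.
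\end{equation}

Suppose that either $\rho=0$ or $|Q(n)|\ge c$. Then $K^{-1}$ is bounded, and \eqref{corner} gives $s_k\lesssim n^{-E_{\ka+1-k}}$ for $k\le\ka$. With \eqref{quasi}, this is the required upper bound. For the lower bound, write
\[
UG^{-1}U^T=\widetilde UK^{-1}\widetilde U^T,\qquad \widetilde U=U\Lambda^{-1}(X^T)^{-1}.
\]
The $r$th column of $\widetilde U$ is a combination, with bounded coefficients, of the vectors $N^{E_{r'}/2}u_{p_{r'}}$, $r'\le r$. By \eqref{ul2}, its squared norm is $O(w_N(E_r))$. Thus $UG^{-1}U^T$ is a sum over the blocks, in which the term with value $E$ has norm $O(w_N(E))$ and rank at most the size of the block. For $k\le\ka$, the terms with $E>E_{\ka+1-k}$ have total rank less than $k$. By \eqref{BN} and \eqref{inv},
\[
1/s_k\lesssim N^{2\ab}+w_N(E_{\ka+1-k}).
\]
For $k>\ka$ the whole sum has rank less than $k$, and the second term is absent. This proves \eqref{low}. We also record that, by \eqref{det},
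\begin{equation}\label{ratio}
|D_n(f)/D_{n+\ka}(F)|\asymp n^{-(E_1+\dots+E_\ka)}\qquad\text{if }\rho=0.
\end{equation}

If $Q(n)\to0$ along a sequence, then by \eqref{KQ} the smallest singular value of $K_*$ tends to zero. When $G$ is singular, $s_1=0$ by \eqref{det}, and otherwise \eqref{corner} applies. In both cases $s_1=o(n^{-E_\ka})$.

To complete the proof of (i) for $\rho\ge1$, we use interlacing. The matrices $T_{n-1}(z^{\pm1}f)$ are submatrices of $T_n(f)$, so $s_k(T_{n-1}(z^{\pm1}f))\le s_{k+1}(T_n(f))$. Hence, with $\rho'=|J|-\rho$,
\[
s_{k-\rho}(T_{n-\rho}(z^\rho f))\le s_k(T_n(f))\le s_{k+\rho'}(T_{n+\rho'}(z^{-\rho'}f)),
\]
where the first inequality requires $k>\rho$. The two outer symbols have the same $F$, with $\ka$ replaced by $\ka-\rho$ and $\ka+\rho'$. All their blocks have full size, so the case already proved applies to them and yields (i).

It remains to prove the statement about gaps. For $\epsilon\in\T^J$ and $x\in\Z$, set
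\[
y_x=\sum_{j\in J}b_j\epsilon_jz_j^x,\qquad h_r(x)=\det(y_{x+t+t'})_{t,t'=0}^{r-1},\qquad h_0=1.
\]
We recall Kronecker's argument that $h_r\not\equiv0$ for $r\le|J|$. Suppose that $r\le|J|$ is minimal with $h_r\equiv0$. The sequences $z_j^x$ are linearly independent, so $r\ge2$. The Desnanot--Jacobi identity
\[
h_r(x)h_{r-2}(x+2)=h_{r-1}(x)h_{r-1}(x+2)-h_{r-1}(x+1)^2
\]
shows that a zero of $h_{r-1}$ propagates in both directions. So $h_{r-1}$ has no zeros. Among the vectors $(y_x,\dots,y_{x+r-1})$, any $r-1$ consecutive ones are then independent and any $r$ consecutive ones are dependent. Hence they all lie in one hyperplane. This produces a nonzero polynomial of degree less than $r$ which vanishes at every $z_j$, $j\in J$, and that is impossible.

By compactness of $\T^J$, there are $x_0$ and $c>0$ such that $\max_{|x|\le x_0}|h_\rho(x)|\ge2c$ for all $\epsilon$. For $\epsilon_j=z_j^{-n}n^{2i\Im\bt_j}$ and $|x|\le x_0$, we have $Q(n-x)=h_\rho(x)+o(1)$. So every large $n$ is within $x_0$ of an integer at which $|Q|\ge c$. $\Box$

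\section{Proof of Corollary \ref{cor}}
We use two elementary facts. First, by Borel's lemma, an asymptotic series in decreasing powers of $t$ with leading term $at^{\mu-1}$ is the expansion of a function in $\cS(\mu,a)$. Thus a sequence with a complete expansion such as \eqref{JTV} has the form of the right side of \eqref{adm}.

Second, suppose that the coefficients $g_k$, $k\to+\infty$, of $g\in L^1$ have that form, with all $\Re\mu_j<1$. Let $h=\sum_{r\ge0}h_{-r}z^{-r}$ with $\sum|h_{-r}|<\infty$. Then $(hg)_k=\sum_rh_{-r}g_{k+r}$ has the same form, with $A_j$ replaced by
\begin{equation}\label{conv}
\sum_{r\ge0}h_{-r}z_j^{-r}A_j(t+r)\in\cS(\mu_j,a_jh(z_j)).
\end{equation}
The inclusion follows by dominated convergence, since $|A_j^{(l)}(t+r)|\lesssim t^{\Re\mu_j-1-l}$ uniformly in $r\ge0$.

Now let $f$ be as in the corollary. By the Wiener--L\'evy theorem, $z^\ka f=e^{V_++V_-}$, where $V_\pm$ have absolutely convergent Fourier series. So $f$ has the form \eqref{f} with all $\al_j=\bt_j=0$. Apply \eqref{conv} to $1/F_+=hg$ with $h=z^{-\ka}F_-$ and $g=1/f$. It follows that $f$ is admissible, that every $z_j$ is weak, and that the levels are $\Omega_j+2l$. The corollary is now the case $\ab=0$ of Theorem \ref{thm1}. $\Box$

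\section{Proof of Theorem \ref{thm2}}
By \eqref{FHc}, the inequalities $\Re\bt_j>1/2$ and $\Re\bt_k<-1/2$ cannot both occur. The substitution $z\to1/z$ changes the signs of the $\bt_j$, so we may assume that all $\Re\bt_j\le1/2$.

Suppose first that no $\Re\bt_j$ lies in $\frac12+\Z$. Write $\bt_j=\bt_j^0-n_j$ with $|\Re\bt_j^0|<1/2$ and integers $n_j\ge0$. Then $f$ has the form \eqref{f} with parameters $\al_j$, $\bt_j^0$ and $\ka=\sum n_j$, and $V_+$ is smooth on the closed disc.

Admissibility follows by Darboux's method. Put $\ga_j=\al_j+\bt_j^0$, and subtract from $1/F_+$ finitely many terms $\mathrm{const}\cdot(1-z/z_j)^{r-\ga_j}$, $r\ge0$, of its expansion at each $z_j$. The remainder can be given any prescribed number of continuous derivatives on the closed disc. So $(1/F_+)_k$ has a complete expansion, and every $z_j$ is strong.

The levels $E_j(l)$ with $l<n_j$ are finite, because $\ga_j-n_j$ is not a negative integer. They are exactly the positive numbers in \eqref{FHlev}. By \eqref{FHc}, for all $j$ with $n_j\ge1$ and all $k$,
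\[
E_j(n_j-1)=-2\Re\bt_j-1<1-2\Re\bt_k\le E_k(n_k).
\]
Hence they are the $\ka$ lowest levels, and $\rho=0$. Both assertions now follow from Theorem \ref{thm1}.

In the remaining case, let $f_t$ be obtained from $f$ by replacing every $\bt_j$ with $\bt_j+t$. For $|t|\le\ep$, with $\ep$ small, $f_t$ satisfies \eqref{FHc}, and its exponents $\nu_k(t)$ are continuous in $t$. If $\Re t\neq0$, then $f_t$ falls under the case already treated. Fix $k$ and set
\[
v_n(t)=\frac1{\ln n}\ln\Big(e^{-n\Re V_0}\prod_{r>k}s_r(T_n(f_t))\Big).
\]
The product is the norm of the $(n-k)$th exterior power of $T_n(f_t)$, so $v_n$ is subharmonic.

We check that $v_n$ is bounded above uniformly in $n$ and $t$. Put $A=T_n(|f_t|)$. Then $A^{-1/2}T_n(f_t)A^{-1/2}$ is a contraction, so the product is at most $\|A^{-1}\|^k\det A$. By \eqref{rem}, $\|A^{-1}\|\lesssim n^{2\ab}$ uniformly in $t$. The function $\ln|f_t|$ is affine in $\Im t$ and independent of $\Re t$. By Heine's integral formula and H\"older's inequality, $\ln\det A$ is convex in $\Im t$. At $\Im t=\pm\ep$, formula \eqref{Eh} applies to $|f_t|$ and gives $\ln\det A=n\Re V_0+O(\ln n)$. This proves the bound.

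For $\Re t\ne0$, by \eqref{Eh} and the first part of the proof,
\[
v_n(t)\to\Re\sum_j\big(\al_j^2-(\bt_j+t)^2\big)+\nu_1(t)+\dots+\nu_k(t).
\]
Apply the sub-mean value inequality and Fatou's lemma on a circle centered at $0$, and let its radius tend to zero. Using \eqref{Eh} for $f$, and writing $s_r=n^{-x_r}$ for the singular values of $T_n(f)$, we obtain for every $k$
\begin{equation}\label{sum}
x_1+\dots+x_k\le\nu_1+\dots+\nu_k+o(1).
\end{equation}

We show that equality holds in \eqref{sum} whenever $\nu_k>\nu_{k+1}$. Let $k_j$ of the numbers $\nu_1,\dots,\nu_k$ come from $z_j$. Up to a constant factor, $z^kf$ is the symbol \eqref{FH} with parameters $\bt_j'=\bt_j+k_j$, and this factor has modulus $1$. All the numbers $-2\Re\bt_j'-1$ lie in $[\nu_k-2,\nu_k)$, and in particular $\Re\bt_j'<1/2$. So the $\bt_j'$ satisfy \eqref{FHc}, and \eqref{Eh} gives
\[
|D_{n-k}(z^kf)/D_n(f)|\asymp n^{\nu_1+\dots+\nu_k}.
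\]
By Jacobi's identity, the left side is the modulus of a $k\times k$ minor of $T_n(f)^{-1}$. It is therefore at most $n^{x_1+\dots+x_k}$, as required.

Now proceed through the runs of equal values of $\nu_k$. At the first index of a run, \eqref{sum} and the equality at the preceding index give $x_k\le\nu_k+o(1)$. As $x_k$ is nonincreasing, this holds throughout the run. In a finite run, the equality at its last index then forces $x_k\to\nu_k$ for each of its indices. In the final run, the reverse inequality is \eqref{quasi}, whose proof used no condition on the $\bt_j$. $\Box$

\section{Proof of Theorem \ref{thm3}}
The substitution $z\to1/z$ changes the signs of $\omega$ and of the $\theta_j$, so we may assume that $\omega=-\ka$. Define $\bt_j$ by
\[
e^{-2\pi i\bt_j}=\frac{f(z_j+0)-\lb}{f(z_j-0)-\lb},\qquad|\Re\bt_j|<\tfrac12 .
\]
At a jump, $\bt_j\ne0$ and $\Re\bt_j=-\theta_j/2\pi$. At the other points, $\bt_j=0$. We have
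\[
f-\lb=z^{-\ka}e^V\prod_j(1-z/z_j)^{\bt_j}(1-z_j/z)^{-\bt_j},
\]
where $V$ is continuous and piecewise $C^\infty$. Its Fourier series converges absolutely, so this is of the form \eqref{f}, and
\[
1/F_+=e^{V_-}g,\qquad g=e^{-V}\prod_j(1-z/z_j)^{-\bt_j}.
\]
Near $z_j$ we have $g=(1-z/z_j)^{-\bt_j}h_j$, where $h_j$ is continuous, nonzero, and smooth on either side of $z_j$. By the standard expansion of Fourier integrals with algebraic endpoint singularities \cite[\S2.8]{Er}, the coefficients $g_k$ have a complete expansion in the terms $z_j^{-k}k^{\bt_j-1-r}$, $r\ge0$. At a jump the leading coefficient is $h_j(z_j)/\Gamma(\bt_j)$. At the other points, integration by parts shows that the leading term is a nonzero multiple of $z_j^{-k}k^{-r_j-1}$. By \eqref{conv} with $h=e^{V_-}$, the symbol $f-\lb$ is admissible. The jumps are strong points, and the others are weak with $\Omega_j=r_j+1$. Together with Theorem \ref{thm1}, this proves (i).

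For (ii) we treat the eigenvalues as zeros of $D_n(f-\lb)$, whose Fisher--Hartwig exponents vary with $\lb$, as was done for real step symbols in \cite{DIKe}. By Lemma \ref{stab} and a Neumann series, the inverse of $T_{n+\ka}(z^\ka(f-\lb))$ exists and is bounded for large $n$, uniformly on compact subsets of $\mathcal U$. By Jacobi's identity,
\[
\Phi_n(\lb)=\frac{D_n(f-\lb)}{D_{n+\ka}(z^\ka(f-\lb))}
\]
is, up to sign, a $\ka\times\ka$ minor of this inverse. Thus, on any relatively compact subdomain and for large $n$, the functions $\Phi_n$ are analytic and uniformly bounded, and their zeros are the eigenvalues of $T_n(f)$, with multiplicity.

The subharmonic functions $\ln|\Phi_n|/\ln n$ are therefore locally uniformly bounded above. By \eqref{ratio}, they converge almost everywhere to $-(E_1+\dots+E_\ka)$. A sequence of subharmonic functions which is locally uniformly bounded above either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{H}. Applying this to every subsequence, we see that our convergence holds in $L^1_{\mathrm{loc}}$. Taking $\Delta/2\pi$ proves (ii). $\Box$

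\end{document}
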